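# Static and Kinetic Friction in a Frenkel–Kontorova Layer of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the driven two-dimensional Frenkel–Kontorova model with Langevin dynamics is hysteretic at positive temperature, with bounds that do not depend on the size of the layer. At low temperature $T$ and for every damping $\eta$, a pinned state survives a force $F$ for a time $e^{c/TF}$. Every state eventually creeps, at a rate which shows that the order of this exponent is optimal. For $F\ge C\sqrt\eta$, a freely sliding state survives for a time $e^{cF^2/\eta^2}$. The static friction measured over a time $\tau$ is therefore of order $1/(1+T\ln\tau)$, and the ratio of kinetic to static friction tends to zero with $\eta$.

## 1 Introduction

A lubricant monolayer pulled across a crystal may be either at rest or sliding under the same force. It starts to move at a force $F_a$ and stops at a smaller force $F_b$. Persson [1] found this hysteresis in Lennard-Jones layers and argued that $F_b/F_a\approx1/2$ when the coupling to the substrate is strong. Granato, Baldan and Ying [2] tested the idea on a two-dimensional Frenkel–Kontorova model of $10\times10$ particles. They saw a loop at low temperature, found that $F_b/F_a$ depends on the damping, and suggested that the loop reflects metastability. Granato and Ying [3] extended the simulations and left open how much of the effect survives long equilibration. Related loops occur in chains [4, 5]. For one particle, $F_b$ is known to be proportional to $\eta$ at weak damping [6].

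For a large layer, renormalization and nucleation arguments predict a creep velocity $e^{-F_0/F}$ in the overdamped limit [7, 8]. The rigorous work closest to this problem relies on order preservation. Baesens and MacKay [9] showed that the inertial chain preserves an order when it is sufficiently overdamped. Schonmann and Shlosman [10] obtained nucleation times for attractive Ising dynamics. This tool is unavailable at weak damping, where the loop occurs. Estimates at fixed size do not help either, because a large layer always contains a large fluctuation somewhere. I know of no earlier proof of hysteresis in this model at $T>0$ that is uniform in the size.

Here the lifetimes of both branches are bounded without order preservation. The proofs adapt several established ideas: restricted ensembles [11], chessboard estimates [12], Holley's use of entropy production [13], and averaging over a fast phase [14].

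## 2 Model and Methods

We use the model of [2] with periodic boundary conditions and equal spring constants. The spacing $b$ is an integer multiple of the substrate period $a$. Let $au_i/2\pi$ be the displacement of particle $i\in(\mathbb Z/N\mathbb Z)^2$, where $N\ge4$. Energy and temperature are measured in units of the substrate amplitude $U_0$, force in units of $2\pi U_0/a$, and time in units of the inverse frequency of a substrate well. Then

$$
du_i=p_i\,dt,\qquad dp_i=(K\Delta u_i-\sin u_i+F-\eta p_i)\,dt+\sqrt{2\eta T}\,dW_i, \tag{1}
$$

where $\Delta$ is the lattice Laplacian and the $W_i$ are independent Brownian motions. The energy is

$$
H=\sum_i\frac{p_i^2}2+E(u),\qquad E(u)=\frac K2\sum_{\langle ij\rangle}(u_i-u_j)^2+\sum_i(1-\cos u_i).
$$

Throughout, $K>0$ is fixed, $0<T\le1$ and $\beta=1/T$. Constants $c,C>0$ may change from line to line. They depend only on $K$, and on the parameters $F_1$ and $\varepsilon$ where these appear.

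Identify configurations that differ by a common multiple of $2\pi$, and let $\Pi\propto e^{-\beta H}$ be the Gibbs probability measure. The excess free energy per particle of a law $\mu$, the drift velocity and the displacement are

$$
f(\mu)=\frac T{N^2}\,\mu\Big(\ln\frac{d\mu}{d\Pi}\Big),\qquad v(t)=\frac1{N^2}\sum_i\mathbb E\,p_i(t),\qquad D(t)=\int_0^tv(s)\,ds .
$$

We use the chessboard estimate [12] in the following form. Let $N/L$ be an even integer, and tile the torus by $n=(N/L)^2$ square blocks of side $L$ that share their boundary sites. Let $h$ and $g\ge0$ be functions of the configuration in a block. Suppose both are invariant under the symmetries of the square and under a common shift by $2\pi$. Then $\nu\propto\exp(-\sum_Bh(u_B))$ is reflection positive, and every set $\mathcal S$ of blocks satisfies

$$
\nu\Big(\prod_{B\in\mathcal S}g(u_B)\Big)\le\nu\Big(\prod_{\text{all }B}g(u_B)\Big)^{|\mathcal S|/n}. \tag{2}
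$$

For a plaquette $\square$, let $e_\square$ be a quarter of the substrate energy of its corners plus half the elastic energy of its sides. Thus $E=\sum e_\square$.

**Lemma 1.** *Every law $\mu$ satisfies $\mu(H)\le N^2(2f(\mu)+C)$. For even $N$, every set $\mathcal S$ of plaquettes satisfies $\Pi(\prod_{\square\in\mathcal S}e^{\beta e_\square/2})\le C^{|\mathcal S|}$.*

*Proof.* Keep only the springs of a spanning tree and the substrate energy of its root. This gives $\int e^{-\beta E/2}du\le(C\sqrt T)^{N^2}$. Restricting to $|u_i|\le\sqrt T$ gives $\int e^{-\beta E}du\ge(c\sqrt T)^{N^2}$. Hence $\Pi(e^{\beta H/2})\le C^{N^2}$. The first claim follows from the relative entropy inequality, and the second from (2) with $L=1$. ∎

Let $G(t)$ be the convolution kernel defined by $\ddot G+\eta\dot G=K\Delta G$, $G(0)=0$, $\dot G(0)=\delta_0$. Put $m(t)=\|\dot G(t)\|_1+\|K\Delta G(t)\|_1$.

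**Lemma 2.** *For all $\eta>0$, $m(t)\le C(1+t)$. For $\eta\le1$ and $\tau\ge1$,*

$$
\sup_t m(t)\le\frac C\eta,\qquad\int_0^\tau m\,dt\le C\Big(\frac1{\eta^2}+\frac{\ln\tau}\eta\Big),\qquad\int_0^\infty\big(\|\dot G\|_2^2+\|K\Delta G\|_2^2\big)dt\le\frac C\eta .
$$

*Proof.* The Fourier transform $g$ of $G$ solves $\ddot g+\eta\dot g+\lambda g=0$, with $\lambda(k)=2K\sum_{j=1}^2(1-\cos k_j)$. The last bound follows from $\int\dot g^2dt=1/2\eta$ and $\lambda^2\int g^2dt=\lambda/2\eta$.

For the other bounds we work on $\mathbb Z^2$, since periodization does not increase $\ell^1$ norms. For $0<\alpha\le1$, Cauchy–Schwarz with the weight $e^{\alpha|x|_1}$ and Parseval's identity give

$$
m(t)\le\frac C\alpha\max_{\xi\in\{\pm\alpha\}^2}\big\|\,|\dot g|+|\lambda g|\,\big\|_{L^2(dk)}, \tag{3}
$$

where $\lambda$ is evaluated at $k+i\xi$. There $\lambda=\lambda_0+\delta$, with $\lambda_0=\lambda(k)\asymp|k|^2$ and $|\delta|\le C(\alpha|k|+\alpha^2)$.

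The quantity $|\dot g|^2+(\lambda_0+\alpha^2)|g|^2$ grows at relative rate at most $C\alpha$. Taking $\alpha=1/(1+t)$ in (3) gives $m(t)\le C(1+t)$.

Now let $\eta\le1$ and $t\ge1/\eta$. Choose a small constant $\epsilon_1$, then a much smaller $\epsilon_2$, and take $\alpha=\epsilon_2\sqrt{\eta/t}\le\epsilon_2\eta$.

For $|k|\ge\epsilon_1\eta$, consider the form $|\dot g|^2+\lambda_0|g|^2+c'\eta\,\mathrm{Re}(\dot g\bar g)$ with $c'$ small. It is comparable to $|\dot g|^2+\lambda_0|g|^2$ and decays at rate $c\eta$ when $\delta=0$. The term $\delta$ changes this rate by at most $C(\alpha+\alpha^2/|k|)$, which is absorbed. Hence $|\dot g|+|\lambda g|\le Ce^{-c\eta t}$.

For $|k|<\epsilon_1\eta$ we have $|\lambda|\le\eta^2/8$ and $g=(e^{r_+t}-e^{r_-t})/(r_+-r_-)$. Here $|r_+-r_-|\ge\eta/2$, $\mathrm{Re}\,r_-\le-\eta/2$, and $r_+=-\lambda/\eta+O(|\lambda|^2/\eta^3)$. In particular $\mathrm{Re}\,r_+\le(C\alpha^2-c|k|^2)/\eta$, so

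$$
|\dot g|+|\lambda g|\le Ce^{-\eta t/2}+C\eta^{-2}(|k|^2+\alpha^2)\,e^{-c|k|^2t/\eta}.
$$

Inserting both cases in (3) gives $m(t)\le C\sqrt{t/\eta}\,e^{-c\eta t}+C/(\eta t)$. The remaining bounds follow. ∎

The next lemma removes the dependence on $N$.

**Lemma 3.** *Let $(u',p')$ solve (1) with an additional force $S_j(t)$, $|S_j|\le C$, and with the same initial data and noise as $(u,p)$. Fix a site $i$ and $\tau\ge1$. Let $R=C_1\tau$, with $C_1$ a large constant. Then*

$$
\sup_{t\le\tau}\big(|u_i-u_i'|+|p_i-p_i'|\big)\le C\tau^3 .
$$

*On the event that $S_j(t)=0$ for all $t\le\tau$ and $|j-i|\le R$, the bound improves to $Ce^{-\tau}$.*

*Proof.* The difference solves the linear damped wave equation with a bounded source, so Lemma 2 gives the first bound. For the second, set $X=\sum_je^{-|j-i|}(|u_j-u_j'|+|p_j-p_j'|)$. The damping term has a favourable sign, so $\dot X\le CX+\sum_je^{-|j-i|}|S_j|$ for every $\eta$. On the stated event, $X\le C\tau e^{C\tau-R/2}$. ∎

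## 3 Results and Discussion

### 3.1 The pinned state

**Theorem 1.** *For each $F_1<1$ there are $T_0,c,C>0$ with the following property. Let $\eta>0$, $T\le T_0$ and $0<F\le F_1$, and let $N\ge C/F$ be a power of two. Then there is an initial law with $f\le4$ for which*

$$
|v(t)|+|D(t)|\le1/\tau\qquad\text{for all }t\le\tau=e^{c/TF}.
$$

The idea is to replace the drive by a conservative force that equals $F$ as long as each block of side about $1/F$ stays in register with the substrate.

*Proof.* Write $\langle x\rangle=\mathrm{dist}(x,2\pi\mathbb Z)$. For a block $B$ of side $L$, let $\bar u_B$ be the average over its plaquettes of the mean of their four corners. Then $L^2\sum_B\bar u_B=\sum_iu_i$.

*Step 1. An equilibrium estimate.* We claim that for small $T$ and every $L$ with $N/L$ even,

$$
\Pi\big(\langle\bar u_B\rangle>\tfrac12\text{ for all }B\big)\le e^{-2c_1\beta Ln}, \tag{4}
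$$

where $c_1>0$ depends only on $K$.

Choose $e_*>0$ so that $e_\square<e_*$ forces all four corners to lie within $1/4$ of one multiple of $2\pi$. Call the other plaquettes bad. Let $\phi_i$ be the multiple of $2\pi$ nearest to $u_i$. If $\nabla\phi\ne0$ on an edge, every plaquette containing that edge is bad, and $|\nabla\phi|\le Ce_\square$ there.

Within one block, group the bad plaquettes into edge-connected clusters $\Gamma$, and put $e(\Gamma)=\sum_{\square\in\Gamma}e_\square$. The restriction of $\nabla\phi$ to the edges of $\Gamma$ has zero circulation around every plaquette of the block. It is therefore the gradient of a $2\pi\mathbb Z$-valued function $\phi_\Gamma$, which we normalize to have median zero. Moreover, $\phi-\sum_\Gamma\phi_\Gamma$ is constant on the block.

A set $A$ containing at most half the sites of a block satisfies $|A|\le C\min(|\partial A|,L)\,|\partial A|$, where $\partial A$ is its edge boundary inside the block. Apply this to the level sets of $\phi_\Gamma$, whose boundaries have at most $4|\Gamma|$ edges. We get

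$$
\sum_{i\in B}|\phi_\Gamma(i)|\le C\min(|\Gamma|,L)\,e(\Gamma).
$$

Also $|u-\phi|\le1/4$ on good plaquettes and $|u-\phi|\le\pi$ on bad ones, of which there are at most $\sum_\Gamma e(\Gamma)/e_*$. Hence

$$
\langle\bar u_B\rangle\le\tfrac14+CL^{-2}\sum_{\Gamma\subset B}\min(|\Gamma|,L)\,e(\Gamma).
$$

Put $x_\Gamma=\frac\beta8\min(|\Gamma|/L,1)\,e(\Gamma)$. On the event in (4), the sum of $x_\Gamma$ over the clusters of all blocks is at least $c\beta Ln$. Convexity and $e(\Gamma)\ge e_*|\Gamma|$ give

$$
e^{x_\Gamma}-1\le\frac{|\Gamma|}L\,e^{\beta e(\Gamma)/8}\le\frac{|\Gamma|}L\,e^{-3\beta e_*|\Gamma|/8}\,e^{\beta e(\Gamma)/2}.
$$

Expand $\prod_\Gamma(1+(e^{x_\Gamma}-1))$, bound the result by a sum over all families of disjoint connected sets, and apply Lemma 1. There are at most $N^2C^\ell$ connected sets of $\ell$ plaquettes. So, for small $T$,

$$
\Pi\big(e^{\sum x_\Gamma}\big)\le\exp\Big(\frac{N^2}L\sum_{\ell\ge1}\ell\,\big(Ce^{-3\beta e_*/8}\big)^\ell\Big)\le e^{Ln}.
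$$

Markov's inequality proves (4).

*Step 2. The initial state for $F\le c_1/4$.* Let $L$ be the largest power of two not exceeding $c_1/4F$. Fix a smooth $2\pi$-periodic function $s$ with $|s|\le2$ and $s(x)=x$ on $[-1,1]$. Let $\nu$ be the Gibbs measure of

$$
H'=H-FL^2\sum_Bs(\bar u_B).
$$

Then $d\nu/d\Pi\le e^{4\beta FL^2n}$, so $f(\nu)\le4$. By (2) and (4), each block satisfies

$$
\nu\big(\langle\bar u_B\rangle>\tfrac12\big)\le e^{4\beta FL^2-2c_1\beta L}\le e^{-c\beta/F}.
$$

The undriven Langevin dynamics of $H'$ preserves $\nu$. It has the form (1) with a bounded additional force $S_j$. This force vanishes whenever $\langle\bar u_B\rangle\le1$ for all blocks containing $j$.

*Step 3. The initial state for $c_1/4<F\le F_1$.* Put $u_F=\arcsin F$, and choose $\delta=\delta(F_1)>0$ small. Replace $1-\cos u$ by a smooth periodic potential with values in $[0,2]$ and uniformly bounded derivative. It is chosen to equal $\cos u_F-\cos u-F(u-u_F)$ for $|u-u_F|\le2\delta$, and to be at least $c$ where $\langle u-u_F\rangle\ge2\delta$.

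Its Gibbs measure $\nu$ has $f(\nu)\le4$. The proof of Lemma 1 applies to this potential, so $\nu(\langle u_j-u_F\rangle>\delta)\le Ce^{-c\beta}$. The associated undriven dynamics again has the form (1), with $S_j=0$ whenever $\langle u_j-u_F\rangle\le2\delta$.

*Step 4. The exit time.* In both cases the modified process is stationary and has zero mean velocity. Also, $S_j=0$ as long as at most four coordinates $X$ satisfy $\langle X\rangle\le2\delta$. These are the $\bar u_B$, with $\delta=1/2$, or $u_j-u_F$. Each has $\nu(\langle X\rangle>\delta)\le Ce^{-c\beta/F}$.

Take a smooth periodic $\chi\ge0$ that vanishes for $\langle x\rangle\le\delta$ and equals $1$ for $\langle x\rangle\ge2\delta$. Under $\nu$, the velocity $\dot X$ is independent of $X$ and $\mathbb E|\dot X|\le1$. Hence

$$
\mathbb E\sup_{t\le\tau}\chi(X_t)\le\mathbb E\chi(X_0)+\tau\,\mathbb E|\chi'(X)\dot X|\le C\tau e^{-c\beta/F}.
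$$

The event in Lemma 3 involves at most $C\tau^2$ coordinates. The true dynamics started from $\nu$ therefore satisfies

$$
|v(t)|+|D(t)|\le Ce^{-\tau}+C\tau^6e^{-c\beta/F}\qquad(t\le\tau).
$$

Take $\tau=e^{c\beta/8F}$ and $T_0$ small. ∎

### 3.2 Creep

The low-temperature mobility in [2] is numerically indistinguishable from zero. It is never exactly zero at a positive force, and no state of bounded free energy can improve the order of the exponent in Theorem 1.

**Theorem 2.** *There is a constant $C$ with the following property. Let $\eta>0$, $T\le1$, $0<F\le1$ and $N\ge C/F$, and put*

$$
\rho=\frac\eta{(1+\eta)^2}\,e^{-C/TF}.
$$

*Then every initial law $\mu_0$ with $f(\mu_0)<\infty$ satisfies $D(t)\ge\rho t$ for all $t\ge(1+f(\mu_0))/\rho$.*

A slowly moving layer produces little entropy, so it is close to equilibrium in the tilted potential. We show that this is incompatible with translation invariance on the scale $1/F$.

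*Proof.* Averaging $\mu_0$ over translations leaves $D$ unchanged and does not increase $f$. We may thus assume translation invariance. Fix $\tau>0$ and set

$$
Q=1+f(\mu_0)+F\max(D(\tau),0),\qquad\kappa=\frac Q{\eta\tau},\qquad\omega=(1+\eta)\sqrt\kappa .
$$

It suffices to prove $\omega\ge e^{-C\beta/F}$. This gives $Q\ge2\rho\tau$ after adjusting $C$, and the theorem follows. We may assume $\omega\le1$, so that $\kappa\le1$ and $Q/\tau\le\omega$.

*Step 1. Approximate equilibrium.* Let $\mu_t$ be the law at time $t$. The Hamiltonian part of (1) conserves the relative entropy, the bath dissipates it, and the force supplies work. This is the standard H-theorem for the Kramers equation:

$$
f(\mu_\tau)+\eta T^2\int_0^\tau\mu_t\Big(\Big|\partial_{p_i}\ln\frac{d\mu_t}{d\Pi}\Big|^2\Big)dt\le f(\mu_0)+FD(\tau).
$$

Together with Lemma 1, it shows that the energy per particle is at most $CQ$ at times $0$ and $\tau$.

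Let $\bar\mu=\tau^{-1}\int_0^\tau\mu_t\,dt$, and write $\|\cdot\|$ for the norm of $L^2(\bar\mu)$. Gaussian integration by parts and Cauchy–Schwarz give

$$
|\bar\mu(p_ih-T\partial_{p_i}h)|\le\sqrt\kappa\,\|h\|. \tag{5}
$$

The choice $h=p_i$ yields $\|p_i\|\le2$.

Let $g(u)$ be smooth and invariant under the common shift. Put $\Phi_i=K\Delta u_i-\sin u_i+F$ and $h=\sum_jp_j\partial_jg$. The generator of (1) maps $p_ig$ to $p_ih+\Phi_ig-\eta p_ig$. Integrate in time, and apply (5) to $h$ and to $g$:

$$
|\bar\mu(T\partial_ig+\Phi_ig)|\le\sqrt\kappa\,\big(\|h\|+\eta\|g\|\big)+\tau^{-1}|\mu_\tau(p_ig)-\mu_0(p_ig)|.
$$

For $g=\Delta u_i$ this gives $K\|\Delta u_i\|^2\le C\|\Delta u_i\|+C$, so $\|\Delta u_i\|\le C$. For bounded $g$ it gives

$$
|\bar\mu(T\partial_ig+\Phi_ig)|\le C\omega\Big(\sup|g|+\sum_j\sup|\partial_jg|\Big). \tag{6}
$$

*Step 2. A favourable square.* Fix a square of $L\times L$ sites, with $L=\lceil C_3/F\rceil$ and $C_3$ to be chosen. For its rows $r=1,\dots,L$ put

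$$
Y_r=K\sum_{i\in\text{row }r}\Delta u_i+\frac{FL}2,\qquad\Sigma_k=Y_1+\dots+Y_k .
$$

Translation invariance gives $\bar\mu(Y_r)=FL/2$, and Step 1 gives $\|Y_r\|\le CL$.

Let $\mathcal A$ be the event that $\Sigma_k\ge0$ for all $k\le L$. Hopf's maximal ergodic lemma [15], applied to the shift by one row, states that $\bar\mu(Y_1\mathbf 1_{\mathcal A^c})\le0$. Thus $\bar\mu(Y_1\mathbf 1_{\mathcal A})\ge FL/2$, and Cauchy–Schwarz gives $\bar\mu(\mathcal A)\ge cF^2$.

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $-1$ and to $1$ above $0$. Then $\chi=\prod_{k\le L}\vartheta(\Sigma_k)$ satisfies $\bar\mu(\chi)\ge cF^2$.

*Step 3. Advancing the square row by row.* For $0\le s\le L$, let $\gamma_s$ equal $2\pi$ on the first $\lfloor s\rfloor$ rows, $2\pi(s-\lfloor s\rfloor)$ on the next row, and zero elsewhere. With $E_F=E-F\sum_iu_i$,

$$
E_F(u+\gamma_s)-E_F(u)=-\sum_i\gamma_{s,i}(K\Delta u_i+F)+\frac K2\sum_{\langle ij\rangle}(\gamma_{s,i}-\gamma_{s,j})^2+\sum_i\big[\cos u_i-\cos(u_i+\gamma_{s,i})\big].
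$$

The second term is $O(L)$. So is the third, because only one row contributes to it. The first equals $-2\pi\Sigma_s-\pi FLs$, where $\Sigma_s$ interpolates linearly between the $\Sigma_k$ and $\Sigma_0=0$. On the support of $\chi$, therefore,

$$
E_F(u+\gamma_s)-E_F(u)\le C_2L-\pi FLs, \tag{7}
$$

with $C_2$ independent of $C_3$. Define

$$
g_s(u)=\chi(u-\gamma_s)\exp\big(\beta[E_F(u)-E_F(u-\gamma_s)]\big).
$$

Since $\Phi_i=-\partial_iE_F$, differentiation gives

$$
\partial_sg_s=-\beta\sum_i(\partial_s\gamma_{s,i})\,(T\partial_ig_s+\Phi_ig_s).
$$

By (7), $g_s\le e^{\beta C_2L}$ and $\sum_j\sup|\partial_jg_s|\le C\beta L^3e^{\beta C_2L}$. Integrating over $s$ and using (6), we obtain

$$
\bar\mu(g_0)-\bar\mu(g_L)\le C\beta^2L^5e^{\beta C_2L}\,\omega .
$$

Now $g_0=\chi$, while (7) gives $g_L\le e^{\beta(C_2L-\pi FL^2)}$. For a large enough constant $C_3$, the left side is at least $cF^2/2$. Hence $\omega\ge e^{-C\beta/F}$. ∎

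### 3.3 The sliding state

Let $V=F/\eta$ be the speed of a layer that feels no substrate.

**Theorem 3.** *For each $\varepsilon\in(0,\frac12]$ there are $A,c>0$ with the following property. Let $\eta\le1$, $T\le1$ and $F\ge A\sqrt\eta$. For any $N$, start the layer from $u_j=0$, $p_j=V$, and put*

$$
\tau=\exp\big(c\min\{V^2/T,\ \eta V^4\}\big)\ \ge\ e^{cF^2/\eta^2}.
$$

*Then $|v(t)-V|\le\varepsilon V$ for all $t\le\tau$, and each particle satisfies*

$$
\mathbb P\Big(\sup_{t\le\tau}|p_i(t)-V|>\varepsilon V\Big)\le\tau^{-4}.
$$

By Lemma 2, the layer may amplify a bounded force by a factor $\eta^{-2}$. We offset this with a change of variables that reduces the substrate force to $O(V^{-3})$. It requires no bound on the phase differences $u_i-u_j$.

*Proof.* Fix $i$, and let $R=C_1\tau$. Replace $\sin u_j$ by $\theta_j\sin u_j$, where $\theta_j$ is the indicator of $|j-i|\le R$. By Lemma 3, this changes $p_i$ by at most $Ce^{-\tau}$ up to time $\tau$. We work with the modified process until the last step.

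*Step 1. Averaging.* Put $y=p-V$ and $z=K\Delta u$, and treat $z$ as an additional variable. The generator is $\mathcal L=\mathcal L_1+\mathcal L_0+\mathcal L_{-1}+\mathcal L_{-2}$, where

$$
\mathcal L_1=\sum_jp_j\partial_{u_j},\qquad\mathcal L_0=\sum_j\big[(z_j-\eta y_j)\partial_{p_j}+K(\Delta p)_j\partial_{z_j}\big],
$$

$$
\mathcal L_{-1}=-\sum_j\theta_j\sin u_j\,\partial_{p_j},\qquad\mathcal L_{-2}=\eta T\sum_j\partial_{p_j}^2 .
$$

Say that a local function has *order* $d$ if it is a finite sum of trigonometric polynomials in $u$ times monomials of total degree $d$ in $(p,z,V)$. Negative powers of the $p_j$ are allowed. Coefficients may be polynomials in $\eta,T,K,\theta$. Such a function is $O(V^d)$ wherever the variables it involves satisfy

$$
|y_j|\le V/2,\qquad|z_j|\le V/2. \tag{8}
$$

The operator $\mathcal L_d$ raises the order by $d$. Let $\mathcal M=\mathcal L^2+\eta\mathcal L-K\Delta$, where $\Delta$ acts on the site label. Its three highest components are

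$$
\mathcal M_2=\mathcal L_1^2,\qquad\mathcal M_1=\mathcal L_1\mathcal L_0+\mathcal L_0\mathcal L_1+\eta\mathcal L_1,
$$

$$
\mathcal M_0=\mathcal L_0^2+\eta\mathcal L_0-K\Delta+\mathcal L_1\mathcal L_{-1}+\mathcal L_{-1}\mathcal L_1 .
$$

Call a function *oscillating* if each of its terms depends on $u$ through a single factor $e^{\mathrm i\ell u_j}$ with $\ell\ne0$. The operators $\mathcal L_1$, $\mathcal L_0$ and $\Delta$ preserve this class. On such a term $\mathcal M_2$ is multiplication by $-\ell^2p_j^2$, so it can be inverted. Define

$$
\psi^{(2)}_j=-\frac{\theta_j\sin u_j}{p_j^2},\qquad\mathcal M_2\psi^{(3)}=-\mathcal M_1\psi^{(2)},\qquad\mathcal M_2\psi^{(4)}=-\mathcal M_1\psi^{(3)}-\mathcal M_0\psi^{(2)} .
$$

Both right sides are oscillating. The only term that needs checking is

$$
(\mathcal L_1\mathcal L_{-1}+\mathcal L_{-1}\mathcal L_1)\,\psi^{(2)}_j=-\frac52\,\frac{\theta_j^2\sin2u_j}{p_j^2}.
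$$

Thus $\psi^{(d)}$ exists and has order $-d$. Put $\psi=\psi^{(2)}+\psi^{(3)}+\psi^{(4)}$. Since $\mathcal M_2\psi^{(2)}_j=\theta_j\sin u_j$, the remainder $r_j=(\mathcal M\psi)_j-\theta_j\sin u_j$ contains only terms of order at most $-3$.

All these functions have a fixed finite range, and each term contains a factor $\theta$. They therefore involve only sites in a ball $\mathcal B$ of radius $R+C$ about $i$. Let $\zeta$ be the first time at which (8) fails somewhere in $\mathcal B$. Until then,

$$
|\psi|\le CV^{-2},\qquad|\mathcal L\psi|\le CV^{-1},\qquad|r|\le CV^{-3}.
$$

Set $\tilde u=u-Vt+\psi$, $\tilde y=y+\mathcal L\psi$ and $\tilde z=K\Delta\tilde u$. For $t\le\zeta$, Itô's formula gives

$$
d\tilde u=\tilde y\,dt+dM',\qquad d\tilde y=(K\Delta\tilde u-\eta\tilde y+r)\,dt+dM. \tag{9}
$$

Here $dM$ and $dM'$ equal $\sqrt{2\eta T}\,dW$ multiplied by adapted matrices of bounded range with bounded entries. Stop $M$ and $M'$ at $\zeta$.

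*Step 2. The linear estimate.* The propagator of (9), as a map from $(\tilde u,\tilde y)$ to $(\tilde z,\tilde y)$, has entries $K\Delta(\dot G+\eta G)$, $K\Delta G$ and $\dot G$. Each has $\ell^1$ norm at most $Cm(t)$. Let $\Xi_j(t)$ be the contribution of the martingales to $(\tilde z_j,\tilde y_j)$ in Duhamel's formula. The initial values of $\tilde u$ and $\tilde y$ are $O(1/V)$. Lemma 2 therefore gives, for $t\le\min(\zeta,\tau)$,

$$
|y_j|+|z_j|\le C|\Xi_j(t)|+C\Big(\frac1{\eta V}+\frac1{\eta^2V^3}+\frac{\ln\tau}{\eta V^3}\Big).
$$

Since $\eta V^2\ge A^2$ and $\ln\tau\le c\eta V^4$, the last term is at most $C(A^{-2}+c)V$. For small $c$ and large $A$ it is below $\varepsilon V/4$.

For fixed $t$, each component of $\Xi_j(t)$ is the final value of a continuous martingale. By Lemma 2, its quadratic variation is at most $C\cdot\eta T\cdot\eta^{-1}=CT$. Hence $\mathbb E\exp(c'|\Xi_j(t)|^2/T)\le C$ for some $c'>0$.

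The same bound holds, with a smaller $c'$, for the supremum over a unit time interval. Indeed, $\Xi$ solves a linear equation with bounded local coefficients. Its increment is a time integral of nearby components of $\Xi$, handled by Jensen's inequality, plus a martingale of quadratic variation at most $CT$, handled by the exponential maximal inequality.

*Step 3. Conclusion.* Take a union bound over the $O(\tau^2)$ sites of $\mathcal B$ and the $O(\tau)$ unit intervals. Outside an event of probability $C\tau^3e^{-c_2V^2/T}$, where $c_2=c_2(\varepsilon,K)>0$, we have

$$
|y_j|+|z_j|\le\varepsilon V/2\qquad\text{for all }j\in\mathcal B,\ t\le\min(\zeta,\tau).
$$

This lies strictly inside (8), so $\zeta>\tau$ by continuity. The exceptional probability is at most $\tau^{-4}$ if $c\le c_2/8$ and $A$ is large. Restoring the full substrate gives $|p_i-V|\le\frac34\varepsilon V$ outside the exceptional event.

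Finally, by Lemma 2, $p_i(t)-V$ is always a centred Gaussian variable of variance at most $T$ plus a term bounded by $C\tau^2$. The exceptional event thus contributes at most $C\tau^{-2}$ to its mean. This proves the bound on $v$. ∎

### 3.4 The ratio of kinetic to static friction

Fix $F<1$, a sufficiently low temperature, and any $\eta\le(F/A)^2$. Theorems 1 and 3 give a pinned state and a sliding state under the same force, with lifetime bounds independent of $N$.

By Theorem 2, the thresholds must refer to an observation time $\tau$. We define them as follows.

- $F_a(\tau)$ is the supremum of the forces $F\le1$ for which some initial law with $f\le4$ has $|D(t)|\le1$ for all $t\le\tau$.
- $F_b(\tau)$ is the infimum of the $F'$ such that, for every $F\ge F'$, the flat layer launched at speed $F/\eta$ keeps $v(t)\ge F/2\eta$ for all $t\le\tau$.

**Corollary.** *There are $T_0,c,C>0$ with the following property. Let $T\le T_0$, $\eta\le1/10$ and $C\eta^{-2}\le\tau\le e^{1/\eta}$, and let $N\ge C(1+T\ln\tau)$ be a power of two. Then*

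$$
\frac c{1+T\ln\tau}\le F_a(\tau)\le\frac C{1+T\ln\tau},\qquad\frac\eta{16}\le F_b(\tau)\le C\sqrt\eta .
$$

*In particular, if $\tau$ grows like a power of $1/\eta$, then $F_b/F_a=O(\sqrt\eta\,\ln(1/\eta))$ as $\eta\to0$, uniformly in $N$.*

*Proof.* The lower bound on $F_a$ is Theorem 1 with $F_1=1/2$. For the upper bound, suppose $C/(T\ln\tau)\le F\le1$ with $C$ large. Then the rate in Theorem 2 satisfies $\rho\tau\ge\eta\sqrt\tau/4\ge5$, so $D(\tau)\ge5$.

The upper bound on $F_b$ is Theorem 3 with $\varepsilon=1/2$, since $cF^2/\eta^2\ge1/\eta$ for $F\ge C\sqrt\eta$.

For the lower bound on $F_b$, take $V=1/16$ and $T_0\le V^2$. The mean energy per particle $e(t)$ starts at $V^2/2$ and satisfies

$$
\dot e=Fv-\eta\,\mathbb Ep_i^2+\eta T\le\eta(V^2/4+T).
$$

So $e\le2V^2$ up to time $1/\eta$. Each of $p_i$, $\sin u_i$ and $1-\cos u_i$ then has mean square at most $4V^2$. Consequently

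$$
D(t)=\mathbb E\sin u_i(t)+\int_0^t\mathbb E\big[p_i(1-\cos u_i)\big]ds\le2V+4V^2t .
$$

At $t=1/\eta$ this is less than $Vt/2$, so the layer fails to slide at $F=\eta/16$. ∎

The ratio $F_b/F_a$ thus has no universal value in this model. The corollary concerns weak damping and does not address the strong-coupling regime for which Persson's argument was made.

## 4 Conclusions

The coexistence of pinned and sliding states reported in [2] is not an effect of small size. At low temperature and weak damping it holds in arbitrarily large layers, for exponentially long times. The pinned branch is metastable at every damping, and the logarithm of its lifetime is of order $1/TF$, up to a prefactor depending on $\eta$. Static friction therefore decreases as the inverse logarithm of the waiting time.

Several questions remain open. The bounds place $F_b$ between $\eta$ and $\sqrt\eta$ but do not determine its exponent. The two branches are obtained from prepared states at constant force, not by following a sweep of the force. The constants are not optimized, and I do not claim that the parameters simulated in [2] lie in the proved range. Nor do the results decide whether the sliding state of an infinite layer lasts forever.
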